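\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tur\'an subgraphs of maximal $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $r\ge2$ and $C\ge1$, we show that every maximal $K_{r+1}$-free graph on $n$ vertices with $t_r(n)-m$ edges, where $m=Cn^{\frac{r+1}{r}}$, contains an $r$-partite Tur\'an graph on $e^{-O(C^{r/2})}n$ vertices. The exponent $C^{r/2}$ is best possible until it has order $\log n$. From there up to $m=n^2/(2r^2)$, the guaranteed number of vertices is $\Theta(n^2\log n/m)$, just as for graphs that are not maximal. For $r=2$ the guaranteed number is $(2^{-\sqrt2C}+o(1))n$ whenever $\sqrt2C$ is an integer, and we determine it to within $7\%$ for every fixed $C$. This answers a question of Popielarz, Sahasrabudhe and Snyder, up to the constant in the exponent when $r\ge3$.
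\end{abstract}

\section{Introduction}

Fix an integer $r\ge2$. We call a graph \emph{$(r+1)$-saturated}, or \emph{maximal $K_{r+1}$-free}, if it is $K_{r+1}$-free and every two non-adjacent vertices have a copy of $K_{r-1}$ in their common neighbourhood. The \emph{Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible, and $t_r(n)$ is its number of edges. A \emph{Tur\'an subgraph} is a copy of some $T_r(k)$ with $k\ge r$. In a $K_{r+1}$-free graph such a copy is necessarily induced.

Tur\'an~\cite{turan} proved that $T_r(n)$ has more edges than any other $K_{r+1}$-free graph of order $n$. By the stability theorem of Erd\H{o}s and Simonovits~\cite{erdos,sim}, a $K_{r+1}$-free graph with $t_r(n)-o(n^2)$ edges differs from $T_r(n)$ in $o(n^2)$ pairs. Such a graph need not contain a large piece of $T_r(n)$, however. Deleting $m\ge n$ random edges from $T_r(n)$ typically leaves no Tur\'an subgraph on more than $O(n^2\log n/m)$ vertices.

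Saturated graphs are much more rigid. A theorem of Brouwer~\cite{brouwer} implies that an $(r+1)$-saturated graph with $t_r(n)-m$ edges is complete $r$-partite if $m$ is a little less than $n/r$. Tyomkyn and Uzzell~\cite{tu} asked when it must contain an almost spanning complete $r$-partite subgraph. Popielarz, Sahasrabudhe and Snyder~\cite{pss} showed that this happens when $m=o(n^{\frac{r+1}{r}})$, and that this condition is sharp. Analogues have since been proved for odd cycles~\cite{wwyy} and for some other $3$-chromatic graphs~\cite{gerbner,wwy}. All of these theorems concern almost spanning subgraphs, and they give no structure once $m$ is well past the threshold.

Popielarz, Sahasrabudhe and Snyder asked what happens there. Let $f_r(n,m)$ be the largest $k$ such that every $(r+1)$-saturated graph with $n$ vertices and at least $t_r(n)-m$ edges contains $T_r(k)$. In their notation, $f_r(n,m)=n-g_r^*(n,m)$. Their Problem~5.3 is to determine this quantity for $m=Cn^{\frac{r+1}{r}}$. They proved that it is at most $O(n\log C/C)$ for large $C$, and noted that they had no non-trivial bound in the other direction. In particular, it was open whether a Tur\'an subgraph of linear order must exist. We show that it must, and that there is a second threshold, at which the effect of saturation disappears.

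\begin{theorem}\label{thm:soft}
Let $r\ge2$ and let $G$ be an $(r+1)$-saturated graph with $n$ vertices and $t_r(n)-m$ edges. If $m=O(n^{\frac{r+1}{r}})$, then $G$ has a Tur\'an subgraph on $\Omega(n)$ vertices. If $m=o\big(n^{\frac{r+1}{r}}(\log n)^{2/r}\big)$, then $G$ has a Tur\'an subgraph on $n^{1-o(1)}$ vertices. Neither condition on $m$ can be weakened.
\end{theorem}

Since $f_r(n,m)$ is non-increasing in $m$, this follows from our main result, which describes $f_r(n,m)$ from the first threshold up to quadratic $m$.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is $\lambda=\lambda(r)\ge1$ such that the following holds for all large $n$. If $m=Cn^{\frac{r+1}{r}}$, where $C\ge1$ and $m\le n^2/(2r^2)$, then
\[
\frac1\lambda\left(ne^{-\lambda C^{r/2}}+\frac{n^2\log n}{m}\right)\ \le\ f_r(n,m)\ \le\ \lambda\left(ne^{-C^{r/2}/\lambda}+\frac{n^2\log n}{m}\right).
\]
\end{theorem}

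Thus $f_r(n,m)=ne^{-\Theta(C^{r/2})}$ for large $C$ with $C^{r/2}=O(\log n)$. Once $C^{r/2}\ge\lambda\log n$ we have $f_r(n,m)=\Theta(n^2\log n/m)$, the same order as for a random subgraph of $T_r(n)$.

For triangle-free graphs we can find the constants. Let
\[
\phi(x)=2^{-\lfloor x\rfloor}\Big(1-\frac{x-\lfloor x\rfloor}{2}\Big)
\]
be the piecewise linear function that agrees with $2^{-x}$ at the integers. Note that $2^{-x}\le\phi(x)<1.07\cdot2^{-x}$.

\begin{theorem}\label{thm:triangle}
Fix $\eta>0$, and suppose that $x=\sqrt2\,C$ satisfies $\eta\le x\le(\frac12-\eta)\log_2n$. Then
\[
(1-o(1))\,2^{-x}n\ \le\ f_2(n,Cn^{3/2})\ \le\ (1+o(1))\,\phi(x)\,n .
\]
In particular, $f_2(n,kn^{3/2}/\sqrt2)=(2^{-k}+o(1))n$ for every positive integer $k$.
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:triangle} locate the second threshold exactly when $r=2$. For each fixed $c>0$,
\[
f_2(n,cn^{3/2}\log_2n)=n^{\max\{1-\sqrt2c,\ 1/2\}+o(1)}.
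\]

Our lower bounds come from representing most of a saturated graph as the disjointness graph of a set system on $O((m/n)^{r-1})$ points. Large complete bipartite subgraphs of disjointness graphs arise in communication complexity~\cite{bfs,bgk}. Proving a conjecture of Singer and Sudan~\cite{ss}, Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst} showed the following. If at most an $\eps$-fraction of the pairs from two families of subsets of $[N]$ intersect, where $1/N<\eps\le1/2$, then the families have cross-disjoint subfamilies of relative size $2^{-O(\sqrt{\eps N})}$. We need a version for $r$ families which, for $r=2$, loses only a factor $1-o(1)$ on each side. We prove it by a different argument, in the spirit of Eldan's stochastic localization~\cite{eldan}.

For the upper bound with $r\ge3$, the difficulty is to obtain the exponent $C^{r/2}$ rather than $C$. We do so by letting $m/n$ exceptional vertices span about $(m/n)^{r-1}$ cliques, each of which accounts for its own set of non-edges.

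\subsection{Organization and Notation}

Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:constructions} contains the main construction, for $r\ge3$. In Section~\ref{sec:triangle} we prove Theorem~\ref{thm:triangle} and deduce the remaining cases of the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:final} lists some open problems.

Logarithms are natural unless a base is shown. Implied constants may depend on $r$, and $n$ is always sufficiently large. We write $N(u)$ for the neighbourhood of a vertex $u$. Two disjoint sets are \emph{complete} to each other if all edges between them are present.

\section{The Proof of the Lower Bound}\label{sec:lower}

\subsection{Preliminary lemmas}

We use three known results. The first is Lemma~2.3 of~\cite{pss}.

\begin{theorem}\label{thm:pss}
For $r\ge2$ there is a constant $d_r$ with the following property. If $n\ge4r$ and $0\le m\le n^2/(30r^3)$, then every $K_{r+1}$-free graph $G$ with $n$ vertices and at least $t_r(n)-m$ edges has a set $T$ of at most $d_rm/n$ vertices such that $G-T$ is $r$-partite.
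\end{theorem}

The second is the set-pairs inequality of Bollob\'as~\cite{bol}.

\begin{theorem}\label{thm:bol}
Let $A_1,\dots,A_k$ be sets of size $a$ and let $B_1,\dots,B_k$ be sets of size at most $b$. If $A_i\cap B_j=\emptyset$ exactly when $i=j$, then $k\le\binom{a+b}{a}$.
\end{theorem}

The third is the quantitative Erd\H{o}s--Stone theorem of Bollob\'as and Erd\H{o}s~\cite{be}, which for $r=2$ goes back to~\cite{kst}.

\begin{theorem}\label{thm:be}
For $r\ge2$ and $\delta>0$ there is $c>0$ such that, for large $n$, every graph with $n$ vertices and at least $t_{r-1}(n)+\delta n^2$ edges contains $T_r(r\lfloor c\log n\rfloor)$.
\end{theorem}

Let $G$ and $T$ be as in Theorem~\ref{thm:pss}, with $m\ge n$, and let $V_1,\dots,V_r$ be the classes of $G-T$. A \emph{missing pair} is a non-adjacent pair of vertices in two different classes. Let $\bar e$ be the number of missing pairs, and let $\bar d(u)$ be the number that contain $u$. With $n'=n-|T|$ we have
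\[
t_r(n)-m-|T|n\ \le\ e(G-T)=\Big(1-\frac1r\Big)\frac{n'^2}{2}-\frac12\sum_{a=1}^r\Big(|V_a|-\frac{n'}{r}\Big)^2-\bar e .
\]
Since $t_r(n)=(1-\frac1r)\frac{n^2}{2}+O(1)$, it follows that
\begin{equation}\label{eq:setup}
|T|=O(m/n),\qquad \bar e=O(m),\qquad |V_a|=n/r+O(\sqrt m).
\end{equation}

If $G$ is saturated, each missing pair has a copy of $K_{r-1}$ in its common neighbourhood. Our first lemma says that a few such cliques serve almost all vertices. The use of Theorem~\ref{thm:bol} here is familiar from the theory of representative families~\cite{monien}.

\begin{lemma}\label{lem:witness}
Suppose that $G$ is $(r+1)$-saturated. Let $D$ be a positive integer and put $W_a=\{u\in V_a:\bar d(u)\le D\}$. There is a set $\mathcal Q$ with
\[
|\mathcal Q|\le\binom r2\binom{|T|+2D+r-1}{r-1},
\]
and there are subsets $S_u\subseteq\mathcal Q$, such that $u\in W_a$ and $v\in W_b$, with $a\ne b$, are adjacent if and only if $S_u\cap S_v=\emptyset$.
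\end{lemma}

\begin{proof}
For $a<b$, let $\mathcal Q_{ab}$ be a minimal family of copies of $K_{r-1}$ such that every missing pair between $W_a$ and $W_b$ has a member of the family in its common neighbourhood. By minimality, each $Q\in\mathcal Q_{ab}$ is the only such member for some missing pair $u_Qv_Q$. As $V_a$ and $V_b$ are independent, $Q$ is disjoint from $V_a\cup V_b$.

Let $B_Q$ be the set of vertices outside $V_a\cup V_b$ that are not adjacent to both $u_Q$ and $v_Q$. Then $|B_Q|\le|T|+2D$, and $Q'\in\mathcal Q_{ab}$ is disjoint from $B_Q$ exactly when $Q'=Q$. Theorem~\ref{thm:bol} gives $|\mathcal Q_{ab}|\le\binom{|T|+2D+r-1}{r-1}$.

Put $\mathcal Q=\bigcup_{a<b}\mathcal Q_{ab}$ and $S_u=\{Q\in\mathcal Q:Q\subseteq N(u)\}$. If $uv$ is a missing pair as in the statement, then $S_u$ meets $S_v$ by construction. If $uv$ is an edge, then $S_u$ and $S_v$ are disjoint because $G$ is $K_{r+1}$-free.
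\end{proof}

We shall share out the elements of $\mathcal Q$ among the $r$ classes, one at a time and at random. The next observation supplies the probabilities for one step. Set $\gamma_2=\log2$, and $\gamma_r=1$ for $r\ge3$.

\begin{observation}\label{obs:step}
Let $p_1,\dots,p_r\ge0$ and put $\sigma=\sum_{a<b}p_ap_b$. There is a probability vector $(\beta_1,\dots,\beta_r)$ such that, whenever $p_a>0$, we have $\beta_a>0$ and
\[
p_a\log\frac1{\beta_a}\le\gamma_r\sqrt\sigma,\qquad p_a^2\,\frac{1-\beta_a}{\beta_a}\le900\,\sigma .
\]
\end{observation}

\begin{proof}
We may assume that some $p_a$ is positive. First take $\beta_a$ proportional to $p_a$. With $q_a=\sum_{b\ne a}p_b$, the two left-hand sides are $p_a\log(1+q_a/p_a)$ and $p_aq_a$, and $p_aq_a\le\sigma$. Since $\log(1+y^2)\le y$ for $y\ge0$, this choice works if $r\ge3$ or $\sigma=0$.

Now let $r=2$ and $\sigma>0$, and put $y=\sqrt{p_2/p_1}$. We have $\log(1+y^2)\le y\log2$ for $y\notin(1/5,5)$, so the same choice works for such $y$. For $1/5<y<5$, take $\beta_1=2^{-y}$. The function $\log\beta\,\log(1-\beta)$ is largest at $\beta=1/2$. Indeed, it is symmetric about $1/2$, and its derivative has the sign of $(1-\beta)\log(1-\beta)-\beta\log\beta$, which is concave on $[0,1/2]$ and vanishes at both ends. Hence $\beta_2=1-\beta_1\ge2^{-1/y}$, and the first inequality holds for $a=1,2$. The second holds because $\beta_a\ge1/32$ and $p_a^2\le25\sigma$.
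\end{proof}

The following lemma is the main step of the lower bound.

\begin{lemma}\label{lem:partition}
Let $S_1,\dots,S_r$ be independent random subsets of $[N]$, and put
\[
\eps=\sum_{a<b}\PP(S_a\cap S_b\ne\emptyset),\qquad L=\gamma_r\sqrt{\eps N}.
\]
There is a partition $[N]=U_1\cup\dots\cup U_r$, in which parts may be empty, such that
\[
\PP(S_a\subseteq U_a)\ge\big(1-30r(L+1)\sqrt\eps\,\big)e^{-L}\qquad\text{for every }a\in[r].
\]
\end{lemma}

\begin{proof}
Let $\mu_a$ be the law of $S_a$. We build a random partition in $N$ steps, and all expectations below refer to this process. Each set $S$ in the support of $\mu_a$ carries a weight $w_a(S)$, initially equal to $1$. At step $i$ we compute, from the current weights,
\[
p_a=\sum_{S\ni i}\mu_a(S)w_a(S),\qquad\sigma_i=\sum_{a<b}p_ap_b .
\]
We take $(\beta_a)$ from Observation~\ref{obs:step} and place $i$ in $U_a$ with probability $\beta_a$. Then, for each $a$ with $p_a>0$, we multiply $w_a(S)$ by $\one[i\in U_a]/\beta_a$ for all $S\ni i$. Every weight is a martingale, and is always either $0$ or at least $1$. If $w_a(S)>0$ at the end, then $S\subseteq U_a$.

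We claim that
\begin{equation}\label{eq:budget}
\EE\sum_{i=1}^N\sigma_i=\eps .
\end{equation}
Fix $a<b$ and sets $S,S'$ in the supports of $\mu_a,\mu_b$. This pair contributes $\mu_a(S)\mu_b(S')w_a(S)w_b(S')$ to $\sigma_i$ for each $i\in S\cap S'$, and nothing for other $i$. Suppose that $S\cap S'$ is non-empty, with least element $j$. In each step before $j$, at most one of the two weights changes, so their product has expectation $1$ at the start of step $j$. After step $j$ the product is $0$, since $j$ cannot lie in both $U_a$ and $U_b$. So the expected total contribution of the pair is $\mu_a(S)\mu_b(S')$, which proves~\eqref{eq:budget}.

For $w\ge1$ let $\psi(w)=\max\{0,L+1-\log w\}$, and put $\psi(0)=0$. Consider
\[
\Phi_a=\sum_S\mu_a(S)\,w_a(S)\,\psi(w_a(S)).
\]
Initially $\Phi_a=L+1$. Since $w\psi(w)\le e^L$ for all $w$, at the end we have
\begin{equation}\label{eq:potential}
\mu_a(\{S:S\subseteq U_a\})\ge e^{-L}\Phi_a .
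\end{equation}

If $p_a=0$ at step $i$, then $\Phi_a$ does not change. Otherwise, using the weights at the start of the step, put
\[
B=\sum_{S\ni i}\mu_a(S)w_a(S)\psi\big(w_a(S)/\beta_a\big),\qquad B'=\sum_{S\ni i}\mu_a(S)w_a(S)\psi\big(w_a(S)\big).
\]
Then $0\le B\le(L+1)p_a$ and $B'-B\le p_a\log(1/\beta_a)\le\gamma_r\sqrt{\sigma_i}$. The change in $\Phi_a$ is
\[
\frac{\one[i\in U_a]}{\beta_a}B-B'\ \ge\ \Big(\frac{\one[i\in U_a]}{\beta_a}-1\Big)B-\gamma_r\sqrt{\sigma_i}.
\]
The first term on the right has conditional mean $0$. Its conditional variance is $B^2(1-\beta_a)/\beta_a$, which is at most $900(L+1)^2\sigma_i$. Let $M_a$ be the sum of these terms over all steps. By~\eqref{eq:budget}, $\EE M_a^2\le900(L+1)^2\eps$. At the end of the process,
\[
\min_a\Phi_a\ge L+1-\gamma_r\sum_i\sqrt{\sigma_i}-\sum_a|M_a| .
\]
By Cauchy--Schwarz and~\eqref{eq:budget}, $\gamma_r\EE\sum_i\sqrt{\sigma_i}\le L$. Hence $\EE\min_a\Phi_a\ge1-30r(L+1)\sqrt\eps$. Choosing an outcome at least as good as the average and applying~\eqref{eq:potential} completes the proof.
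\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $G$ be $(r+1)$-saturated, with $n$ vertices and at least $t_r(n)-m$ edges. It suffices to prove two statements.
\begin{enumerate}
\item[(i)] If $C^{r/2}\le\log n$, then $G$ has a Tur\'an subgraph on $\frac n4e^{-O(C^{r/2})}$ vertices.
\item[(ii)] $G$ has a Tur\'an subgraph on $\Omega(n^2\log n/m)$ vertices.
\end{enumerate}
Indeed, if $C^{r/2}>\log n$ then $ne^{-\lambda C^{r/2}}\le1$, and (ii) alone gives the bound.

Let $\delta=\delta(r)>0$ be small. If $m>\delta n^2$, then the hypothesis of (i) fails, and (ii) follows from Theorem~\ref{thm:be} because $t_r(n)-t_{r-1}(n)=\frac{n^2}{2r(r-1)}+O(1)$. So assume that $m\le\delta n^2$, and take $T,V_1,\dots,V_r$ satisfying~\eqref{eq:setup}.

Let $D=\lceil c_1m/n\rceil$, where $c_1=c_1(r)\ge1$ is large enough that at most $n/(4r)$ vertices have $\bar d(u)>D$. The choice of $c_1$ does not depend on $\delta$. Define $W_a$ as in Lemma~\ref{lem:witness} and put $\theta=2rD/n$. For small $\delta$ we have $|W_a|\ge n/(2r)$ and $\theta\le1/(8r)$. Each vertex of $W_a$ is non-adjacent to at most $\theta|W_b|$ vertices of $W_b$, for every $b\ne a$.

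\emph{Proof of (i).} Take $\mathcal Q$ and the sets $S_u$ from Lemma~\ref{lem:witness}. We apply Lemma~\ref{lem:partition}, letting $S_a$ be the set $S_u$ of a uniformly random $u\in W_a$. Here
\[
\eps\le\binom r2\theta=O(m/n^2),\qquad N=|\mathcal Q|=O\big((m/n)^{r-1}\big).
\]
So $\eps N=O(m^r/n^{r+1})=O(C^r)$ and $L=O(C^{r/2})$. Since $C^{r/2}\le\log n$, we also have $(L+1)\sqrt\eps=o(1)$. Therefore each of the sets $\{u\in W_a:S_u\subseteq U_a\}$ has at least $\frac{n}{4r}e^{-L}$ vertices. As the $U_a$ are disjoint, these $r$ sets are pairwise complete. This proves (i).

\emph{Proof of (ii).} This part does not use saturation. It is the usual K\H{o}v\'ari--S\'os--Tur\'an type of averaging; for $r=2$, compare~\cite{assw}. Let $q=\lfloor c_2\theta^{-1}\log n\rfloor$, where $c_2=c_2(r)>0$ is small. Then $q=\Theta(n^2\log n/m)$, so $q=O(n^{1-1/r}\log n)$. We show by induction on $j\le r$ that there are pairwise complete sets $A_a\subseteq W_a$, $a\le j$, each of size $2^{r-j}q$. The case $j=1$ is clear.

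Suppose that we have such sets for some $j<r$, and write their size as $2p$. On average, a vertex of $W_{j+1}$ has at most $2jp\theta$ non-neighbours in $A_1\cup\dots\cup A_j$. So at least half of the vertices of $W_{j+1}$ have at most $4rp\theta\le p/2$ non-neighbours there. Independently choose a uniformly random $p$-subset of each $A_a$. It avoids a given set of $t\le p/2$ vertices of $A_a$ with probability $\prod_{i=0}^{t-1}\frac{p-i}{2p-i}\ge3^{-t}$. So each of these vertices of $W_{j+1}$ is adjacent to all the chosen vertices with probability at least $3^{-4rp\theta}$. For small $c_2$ this is at least $n^{-1/(2r)}$. Hence, for some choice, the chosen vertices have at least $n^{1-1/(2r)}/(4r)\ge p$ common neighbours in $W_{j+1}$. This completes the induction, and the case $j=r$ gives (ii).
\end{proof}

\section{Constructions}\label{sec:constructions}

In this section $r\ge3$. We want a graph in which both estimates in the proof of (i) are tight. It will have a set $Z$ of $O(m/n)$ exceptional vertices that span many copies of $K_{r-1}$. Each vertex in two of the main classes will be joined to a few of these cliques, chosen at random. Since $Z$ is dense, the vertices of several independently chosen cliques would span many further cliques, and these would force too many missing pairs. So we first need a way of choosing cliques that span no others, yet behave almost independently.

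\subsection{An auxiliary construction: cliques that span no others}

Let $s=2^\ell$. Define an $(r-1)$-partite graph $\Gamma_\ell$ with classes $X,Y_1,\dots,Y_{r-2}$, where $X=\mathbb F_2^\ell\setminus\{0\}$ and each $Y_b$ is a separate copy of $\mathbb F_2^\ell$. The classes $Y_b$ are pairwise complete, and $x\in X$ is adjacent to $y\in Y_b$ if and only if $x\cdot y=1$.

Call a clique $(x,y_1,\dots,y_{r-2})$ \emph{generic} if $y_1,\dots,y_{r-2}$ are linearly independent. Let $\Omega$ be the set of generic cliques. For large $\ell$,
\begin{equation}\label{eq:omega}
2^{-r}s^{r-1}\le|\Omega|\le s^{r-1}.
\end{equation}

\begin{lemma}\label{lem:gadget}
Let $\ell$ be sufficiently large in terms of $r$, and let $1\le k\le\ell/4$. There is a random $k$-tuple $(Q_1,\dots,Q_k)$ of generic cliques with the following properties.
\begin{enumerate}
\item[(a)] The only copies of $K_{r-1}$ spanned by $Q_1\cup\dots\cup Q_k$ are $Q_1,\dots,Q_k$.
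\item[(b)] Each $Q_i$ is uniformly distributed on $\Omega$.
\item[(c)] If $R\subseteq\Omega$ and $|R|\le|\Omega|/2$, then $\PP(Q_1,\dots,Q_k\in R)\le(4/5)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_k)$ be a uniformly random tuple of linearly independent vectors, and put
\[
H_i=\{y\in\mathbb F_2^\ell:\ x_i\cdot y=1\text{ and }x_j\cdot y=0\text{ for all }j\ne i\}.
\]
Then $|H_i|=s2^{-k}\ge s^{3/4}$. Independently for each $i$, let $\mathbf y_i$ be a uniformly random $(r-2)$-tuple of linearly independent vectors in $H_i$. Set $Q_i=(x_i,\mathbf y_i)$.

A copy of $K_{r-1}$ has one vertex in each class, and the only chosen vertex of $Y_b$ adjacent to $x_i$ is the one in $Q_i$. This gives (a).

The group $\mathrm{GL}_\ell(\mathbb F_2)$ acts by $y\mapsto gy$ and $x\mapsto(g^{-1})^{\mathsf T}x$, and this action preserves our distribution. For each $1\le j\le\ell$, it is transitive on the tuples $(x,y_1,\dots,y_j)$ in which the $y_b$ are linearly independent and all $x\cdot y_b=1$. To see this, extend $y_1,\dots,y_j$ to a basis using vectors orthogonal to $x$. The case $j=r-2$ gives (b).

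For (c), let $\rho(x)$ be the proportion of the generic cliques through $x$ that lie in $R$. The average of $\rho$ over $X$ is at most $1/2$. Put $\pi_i=\PP(Q_i\in R\mid x_1,\dots,x_k)$. By (b), $\EE(\pi_i\mid x_i)=\rho(x_i)$.

Let $\mathbf y_i'$ be a second copy of $\mathbf y_i$, conditionally independent of it given $x_1,\dots,x_k$. Then
\[
\EE(\pi_i^2\mid x_i)=\PP\big((x_i,\mathbf y_i)\in R\text{ and }(x_i,\mathbf y_i')\in R\ \big|\ x_i\big).
\]
Given $x_i$, the $2(r-2)$ vectors of $\mathbf y_i$ and $\mathbf y_i'$ are linearly independent with probability $1-O(s^{-3/4})$, since $|H_i|\ge s^{3/4}$. Conditioned also on this event, they are uniform among the linearly independent tuples in the hyperplane $x_i\cdot y=1$, by transitivity with $j=2(r-2)$. Both statements also hold for two independent uniformly random generic cliques through $x_i$. Hence $\EE(\pi_i^2\mid x_i)=\rho(x_i)^2+O(s^{-3/4})$, and Chebyshev's inequality gives
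\[
\PP\big(\pi_i>\rho(x_i)+1/4\big)=O(s^{-3/4}).
\]

Now $k$ independent uniform elements of $X$ are linearly independent with probability at least $1-2^k/s\ge1-s^{-3/4}$. Therefore
\[
\PP(Q_1,\dots,Q_k\in R)=\EE\prod_{i=1}^k\pi_i\le\EE\prod_{i=1}^k\Big(\rho(x_i)+\frac14\Big)+O(ks^{-3/4})\le\Big(\frac34\Big)^k+O(ks^{-3/4}).
\]
Finally, $ks^{-3/4}\le\ell s^{-1/2}2^{-k}$, while $(4/5)^k-(3/4)^k\ge2^{-k}/10$. So (c) holds for large $\ell$.
\end{proof}

\subsection{The final construction}

As in~\cite[Section~4]{pss}, we delete edges from a Tur\'an graph at random, make sure that they cannot be restored, and then pass to a maximal $K_{r+1}$-free supergraph.

\begin{prop}\label{prop:general}
The upper bound in Theorem~\ref{thm:main} holds when $r\ge3$ and $m\le n^{8/5}$.
\end{prop}

\begin{proof}
Put $d=m/n$, so that $C^r=d^r/n$ and $d\le n^{3/5}$. Let $J=200r$, let $c=c(r)>0$ be small, and set
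\[
k=\min\Big\{\big\lfloor cC^{r/2}\big\rfloor,\ \Big\lfloor\frac{\log_2n}{10r}\Big\rfloor\Big\}.
\]
If $k=0$, then $C$ is bounded and the claim is trivial for large $\lambda$. So assume that $k\ge1$. Let $s=2^\ell$ be the least power of two with
\begin{equation}\label{eq:s}
s^{r-1}\ge2^{r+2}Jk^2n/d .
\end{equation}
Then $s^{r-1}\ge n^{2/5}$, so $\ell\ge4k$ and Lemma~\ref{lem:gadget} applies. Also $s^{r-1}\le2^{2r+1}Jk^2n/d\le2^{2r+1}Jc^2d^{r-1}$. We fix $c$ small enough that this implies $Jrs\le d/2$.

\emph{The graph.} Take $J$ disjoint copies of $\Gamma_\ell$, with no edges between them, and let $Z$ be the union of their vertex sets. Thus $|Z|\le Jrs\le d/2$. Let $\mathcal Q$ be the set of generic cliques in all the copies, and put $N=|\mathcal Q|=J|\Omega|$. Let $V_1,\dots,V_r$ be the classes of a copy of $T_r(n-|Z|)$ disjoint from $Z$, and reserve a vertex $v_a$ in each $V_a$.

Put $S_{v_1}=S_{v_2}=\emptyset$. For every other $u\in V_1\cup V_2$, and in each of the $J$ copies, independently choose $k$ cliques according to Lemma~\ref{lem:gadget}. Let $S_u\subseteq\mathcal Q$ be the set of these $Jk$ cliques. Join $u$ to all their vertices. Then delete every edge $uv$ with $u\in V_1$, $v\in V_2$ and $S_u\cap S_v\ne\emptyset$. Call the resulting graph $G_0$.

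The graph $G_0$ is $K_{r+1}$-free. Indeed, a copy of $K_{r+1}$ must meet $Z$, and so must avoid $V_3,\dots,V_r$. It therefore consists of a vertex $u\in V_1$, a vertex $v\in V_2$, and a copy of $K_{r-1}$ in $Z$. By Lemma~\ref{lem:gadget}(a), that copy belongs to $S_u\cap S_v$, so $uv$ was deleted.

Let $G$ be any maximal $K_{r+1}$-free graph containing $G_0$, on the same vertex set. In $G_0$, each deleted pair has a copy of $K_{r-1}$ in its common neighbourhood. So does each pair inside $V_a$, namely $\{v_b:b\ne a\}$. Hence $G-Z=G_0-Z$.

\emph{The number of edges.} By Lemma~\ref{lem:gadget}(b), \eqref{eq:omega} and~\eqref{eq:s}, each pair is deleted with probability at most $Jk^2/|\Omega|\le d/(4n)$. So the expected number of deleted pairs is at most $m/16$. With probability at least $7/8$ there are at most $m/2$ of them, and then
\[
e(G)\ge t_r(n)-|Z|n-m/2\ge t_r(n)-m .
\]

\emph{Tur\'an subgraphs.} Call $U\subseteq\mathcal Q$ \emph{small} if, in at least $J/2$ of the copies, it contains at most half of the generic cliques. Of any two disjoint subsets of $\mathcal Q$, at least one is small. If $U$ is small and $u\in V_1\cup V_2$ is not reserved, then Lemma~\ref{lem:gadget}(c) gives
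\[
\PP(S_u\subseteq U)\le(4/5)^{kJ/2}\le\tau,\qquad\text{where }\tau=2^{-30rk}.
\]
Put $h=\lceil en\sqrt\tau+N/k\rceil$. The probability that at least $h$ unreserved vertices $u\in V_1\cup V_2$ have $S_u\subseteq U$ is at most
\[
(en\tau/h)^h\le\tau^{h/2}\le2^{-15N}.
\]
There are at most $2^N$ sets $U$. So we may fix an outcome in which this happens for no small $U$, and in which $e(G)\ge t_r(n)-m$.

Suppose that $G$ contains $T_r(rq)$ with $q>|Z|+h$. After deleting $Z$, each of the $r$ parts still has more than $h$ vertices. Each class $V_a$ is independent in $G$, so it meets at most one part. Hence the $r$ parts lie in the $r$ classes, one in each. Let $A\subseteq V_1$ and $B\subseteq V_2$ be two of them. As $A$ is complete to $B$, the sets $\bigcup_{u\in A}S_u$ and $\bigcup_{v\in B}S_v$ are disjoint. One of them is small, which contradicts our choice of outcome.

Thus $f_r(n,m)=O(|Z|+h)$. We have $N=O(k^2n/d)$ and, since $r\ge3$, also $|Z|=O(\sqrt N)=O(kn/d)$. Therefore
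\[
f_r(n,m)=O\big(n2^{-15rk}+kn/d\big).
\]
The second term is $O(n^2\log n/m)$. The first is $ne^{-\Omega(C^{r/2})}$ if $k=\lfloor cC^{r/2}\rfloor$, and is $O(1)$ otherwise.
\end{proof}

\section{Triangle-free graphs: the sharp constants}\label{sec:triangle}

When $r=2$, the cliques in Lemma~\ref{lem:witness} are single vertices. We shall see that each relevant one costs about $n/2$ edges, and this determines the constants.

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:triangle}]
Put $m=Cn^{3/2}$ and $\xi=\sqrt m/n=n^{-1/4+o(1)}$. Let $G$ be maximal triangle-free, with $n$ vertices and at least $t_2(n)-m$ edges, and take $T,V_1,V_2$ satisfying~\eqref{eq:setup}. Let $H$ be the set of $u\in V_1\cup V_2$ with $\bar d(u)\ge\sqrt m$, and put $W_a=V_a\setminus H$. Then $|H|=O(\sqrt m)$ and $|W_a|=(1+O(\xi))n/2$.

Call $z\in T$ \emph{light} if it has fewer than $\sqrt m$ neighbours in each of $V_1$ and $V_2$. Let $N$ be the number of light vertices. If $z\in T$ has at least $\sqrt m$ neighbours in one class, then all its neighbours in the other class lie in $H$, because $N(z)$ is independent. So, by saturation, $u\in W_1$ and $v\in W_2$ are non-adjacent if and only if they have a light common neighbour.

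Assign each vertex of $T$ that is not light to a class in which all its neighbours lie in $H$. The two enlarged classes have $n-N$ vertices in total, and there are at most $|T|(|T|+|H|)=O(\xi m)$ edges inside them. The light vertices meet at most $N(2\sqrt m+|T|)=O(\xi m)$ edges. Hence
\[
t_2(n)-m\le e(G)\le\frac{(n-N)^2}{4}-\bar e+O(\xi m).
\]
Since $N^2=O(\xi m)$, this gives $Nn/2+\bar e\le(1+O(\xi))m$. By the inequality of arithmetic and geometric means, $2Nn\bar e\le(1+O(\xi))m^2$.

We apply Lemma~\ref{lem:partition}, letting $S_a$ be the set of light neighbours of a uniformly random vertex of $W_a$. Here $\eps\le(1+O(\xi))\,4\bar e/n^2=O(\xi^2)$, and so
\[
\eps N\le(1+O(\xi))\frac{2m^2}{n^3}=(1+O(\xi))x^2 .
\]
As $x=O(\log n)$, we have $(L+1)\sqrt\eps=o(1)$ and $e^{-L}=2^{-\sqrt{\eps N}}\ge(1-o(1))2^{-x}$. We obtain subsets of $W_1$ and $W_2$ that are complete to each other, each of size at least $(1-o(1))2^{-x}n/2$.
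\end{proof}

\subsection{The upper bound}

The construction uses the disjointness graph of random sets of nearly equal size, which is the standard example for disjointness problems~\cite{bfs,ss,hmst}. We write $\mathrm{Bin}(t,p)$ for a binomial random variable.

\begin{prop}\label{prop:triangle}
Fix $x_0>0$ and let $n$ be large. Let $x\ge x_0$ be real, and let $N$ and $h$ be positive integers with
\[
\max\{2(x+1)^2,\,2\log_2n\}\le N\le n^{2/3},\qquad\PP\big(\mathrm{Bin}(\lceil n/2\rceil,\phi(x))\ge h\big)\le4^{-N}.
\]
Then there is a maximal triangle-free graph $G$ on $n$ vertices with
\[
e(G)\ge\frac{n^2}{4}-\frac{(N+1)n}{2}-(1+n^{-1/4})\frac{x^2n^2}{4N}
\]
that contains no $K_{q,q}$ with $q>h+x+2$.
\end{prop}

\begin{proof}
Take a set $Z$ of $N$ vertices and a further vertex $z^*$. Divide the other $n-N-1$ vertices as equally as possible into $V_1$ and $V_2$. Reserve a vertex $v_a\in V_a$ and put $S_{v_a}=\emptyset$. Independently for each other $u\in V_1\cup V_2$, choose $\kappa_u\in\{\lfloor x\rfloor,\lfloor x\rfloor+1\}$ with mean $x$. Let $S_u$ be the set of values of $\kappa_u$ independent uniform samples from $Z$.

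Form $G_0$ by joining $z^*$ to $Z$, joining each $u$ to $S_u$, and joining $u\in V_1$ to $v\in V_2$ whenever $S_u\cap S_v=\emptyset$. This graph is triangle-free. Consider three events.
\begin{enumerate}
\item[(a)] At most $(1+n^{-1/4})x^2n^2/(4N)$ pairs between $V_1$ and $V_2$ are non-adjacent.
\item[(b)] For each $a\in\{1,2\}$ and each $U\subseteq Z$ with $|U|\le N/2$, at most $h$ vertices $u\in V_a$ have $S_u\subseteq U$.
\item[(c)] Every $u\in V_1\cup V_2$ and every $z\in Z\setminus S_u$ have a common neighbour.
\end{enumerate}
Each pair in (a) is non-adjacent with probability at most $x^2/N$. By Markov's inequality, (a) has probability at least $n^{-1/4}/2$.

If $|U|\le N/2$ and $u$ is not reserved, then $\PP(S_u\subseteq U)\le\EE2^{-\kappa_u}=\phi(x)$. So (b) fails with probability at most $2\cdot2^N4^{-N}\le2n^{-2}$.

For (c), fix $u$, $S_u$ and $z\notin S_u$, and let $v$ be an unreserved vertex in the class opposite to $u$. With probability at least
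\[
\frac{\min\{1,x\}}{N}\Big(1-\frac{(x+1)^2}{N}\Big)\ge\frac{\min\{1,x_0\}}{2N},
\]
the first sample of $v$ is $z$ and its other samples avoid $S_u$. In that case $v$ is a common neighbour of $u$ and $z$. These events are independent for different $v$, so (c) fails with probability at most $n^2\exp(-\Omega(n^{1/3}))$.

Fix an outcome satisfying (a), (b) and (c), and let $G\supseteq G_0$ be maximal triangle-free on the same vertex set. The bound on $e(G)$ follows from (a). Every non-adjacent pair of $G_0$ that avoids $z^*$ has a common neighbour. For pairs inside $Z$ this is $z^*$, for pairs inside $V_a$ it is $v_{3-a}$, and for the other pairs it is given by (c) or by the definition of $G_0$. Hence $G-z^*=G_0-z^*$.

Suppose that $G$ contains $K_{q,q}$ with $q>h+x+2$. Then $G-z^*$ has sets $A$ and $B$, complete to each other, with more than $h+x+1$ vertices each. As $Z$ is independent, one of them, say $A$, has a vertex outside $Z$. Each vertex of $V_1\cup V_2$ has at most $x+1$ neighbours in $Z$, so $|B\cap Z|\le x+1$. Thus $B$ also has a vertex outside $Z$, and so $|A\cap Z|\le x+1$.

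It follows that $A\setminus Z$ and $B\setminus Z$ lie in opposite classes and have more than $h$ vertices each. The sets $\bigcup_{u\in A\setminus Z}S_u$ and $\bigcup_{v\in B\setminus Z}S_v$ are disjoint, so one of them has size at most $N/2$. This contradicts (b).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:triangle}]
Apply Proposition~\ref{prop:triangle} with $x'=(1-n^{-1/5})x$ in place of $x$, and with $N=\lceil x'\sqrt{n/2}\,\rceil$. The resulting graph falls short of $n^2/4$ edges by at most
\[
(1+n^{-1/4})\frac{x'n^{3/2}}{\sqrt2}+n\le\frac{xn^{3/2}}{\sqrt2}=Cn^{3/2}.
\]
The binomial variable has mean at least $n^{1/2+\eta}/2$, while $N=O(\sqrt n\log n)$. By Chernoff's bound we may take $h$ to be $1+n^{-\eta/3}$ times this mean, rounded up. Since $x-x'=o(1)$, we have $\phi(x')=(1+o(1))\phi(x)$. Hence $f_2(n,Cn^{3/2})\le2(h+x+3)=(1+o(1))\phi(x)n$.
\end{proof}

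\subsection{The remaining cases of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
First let $r=2$, and put $x=\lceil2\log_2n\rceil$. If $C<x$, then Theorem~\ref{thm:triangle} applies to $C/10$ and gives
\[
f_2(n,m)\le f_2(n,m/10)\le2^{1-\sqrt2C/10}\,n .
\]
If $C\ge x$, apply Proposition~\ref{prop:triangle} with this $x$ and with
\[
N=\lceil x^2n^2/m\rceil,\qquad h=\lceil2N/\log_2n\rceil .
\]
Since $xn^{3/2}\le m\le n^2/8$, we have $8x^2\le N\le x\sqrt n+1$. As $\phi(x)\le n^{-2}$, the binomial tail is at most $n^{-h}\le4^{-N}$. The graph falls short of $n^2/4$ edges by at most
\[
\frac{x^2m}{2C^2}+n+(1+n^{-1/4})\frac m4\le m .
\]
Therefore $f_2(n,m)=O(h+x)=O(n^2\log n/m)$.

Now let $r\ge3$. By Proposition~\ref{prop:general} we may assume that $m>n^{8/5}$. Let $n'$ be the total size of two classes of $T_r(n)$, and put $m'=\min\{m,n'^2/8\}=\Theta(m)$. By the case just treated, there is a maximal triangle-free graph $G'$ with $n'$ vertices and at least $t_2(n')-m'$ edges in which every $K_{q,q}$ has $q=O(n^2\log n/m)$.

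Let $G$ be the join of $G'$ with the subgraph of $T_r(n)$ on the other $r-2$ classes. Then $G$ is $(r+1)$-saturated and has at least $t_r(n)-m$ edges. Each of these $r-2$ classes meets at most one part of a Tur\'an subgraph of $G$, so two of the parts lie in $G'$. Hence $f_r(n,m)=O(n^2\log n/m)$.
\end{proof}

\section{Final Remarks and Open Problems}\label{sec:final}

Below the first threshold, one Tur\'an subgraph covers almost all vertices of a saturated graph~\cite{pss}. At the threshold, a bounded number suffice: for fixed $C$ and $\delta>0$, all but $\delta n$ vertices can be covered by $O_{C,\delta}(1)$ disjoint Tur\'an subgraphs. To see this, choose $D=O_\delta(m/n)$ in Section~\ref{sec:finish} so that at most $\delta n/(4r)$ vertices have $\bar d(u)>D$. Then apply Lemma~\ref{lem:partition} repeatedly to the unused parts of $W_1,\dots,W_r$, for as long as each has at least $\delta n/(4r)$ vertices. Every application has $\eps=o(1)$ and $\eps N=O_{C,\delta}(1)$, so it lets us remove the same number $\Omega_{C,\delta}(n)$ of vertices from each class.

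For $r\ge3$ we have not determined the constant in the exponent of Theorem~\ref{thm:main}. This seems to require a sharp form of Lemma~\ref{lem:witness}, balancing the number of cliques against the number of edges that they cost.

\begin{problem}
For $r\ge3$, is there a constant $c_r$ such that $f_r(n,Cn^{\frac{r+1}{r}})=ne^{-(c_r+o(1))C^{r/2}}$ when $C$ tends to infinity sufficiently slowly? If so, determine it.
\end{problem}

For $r=2$, Theorem~\ref{thm:triangle} gives $c_2=\sqrt2\log2$, but it leaves a gap of less than $7\%$ when $\sqrt2C$ is not an integer. The function $\phi$ is not the answer in general. For example, at $C=1$ one can run the construction with one sample for each vertex of $V_1$ and two for each vertex of $V_2$. This replaces $\phi(\sqrt2)\approx0.396$ by
\[
\max_{0\le\beta\le1}\min\{\beta,(1-\beta)^2\}=\frac{3-\sqrt5}{2}\approx0.382,
\]
while our lower bound is $2^{-\sqrt2}\approx0.375$.

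\begin{problem}
Determine the asymptotic value of $f_2(n,Cn^{3/2})/n$ for every fixed $C$.
\end{problem}

\end{document}
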